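\documentclass[aps,pra,nofootinbib,notitlepage,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Scalable Gibbs sampling for Boltzmann machines with error corrected quantum annealing at bounded penalty strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum annealer can supply the samples needed to train a Boltzmann machine if its output is both cold enough and close enough to a Gibbs distribution. Nested quantum annealing correction (NQAC) lowers the effective temperature, but in experiments its output moves away from the Gibbs distribution as the nesting level grows, and its penalties saturate the hardware range. We prove that this tradeoff can be avoided. We consider an annealer that returns thermal samples on the Chimera graph at a fixed temperature, with bounded couplers and a fixed residual transverse field. Below a threshold temperature, we construct an encoding whose majority-vote output is within total variation distance $\epsilon$ of any fully connected Boltzmann machine, at a cost polylogarithmic in $1/\epsilon$. With $n$ qubits the effective temperature of a given problem falls as $(\ln^2 n)/n$, which is optimal up to the logarithms. For spin glasses with $N$ spins and weights of size $W\ge1$ the cost is $N^{5/2}W$ up to logarithms, matching a lower bound that we prove for block embeddings. At zero transverse field the threshold is the Curie point of the square-octagon lattice, and the encoding slows the thermal decorrelation of samples by at most a polynomial.
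\end{abstract}
\maketitle

\section{Introduction}

Physical quantum annealers are open systems. They are commonly described as evolving quasi-statically, staying near thermal equilibrium until their dynamics freeze at an intermediate point of the anneal~\cite{Amin15}. This makes them candidates for drawing the Gibbs samples that dominate the cost of training a Boltzmann machine~\cite{Amin18,Benedetti}. The difficulty is that the temperature, the range of the couplers and the connectivity are all fixed by the hardware, while the models of interest are dense and may require large weights.

Nested quantum annealing correction (NQAC) addresses this by spending qubits to lower the effective temperature~\cite{NQAC}. At nesting level $C$ it uses a number of qubits proportional to $C^2$, and mean-field theory for fully connected hardware predicts $T_{\rm eff}\sim C^{-\eta}$ with $\eta=2$. The measured exponents are about $1.1$ and $0.68$ on two generations of D-Wave processors~\cite{VL}. Li, Albash and Lidar~\cite{LAL} used NQAC throughout the training of Boltzmann machines. They found a modest improvement at high noise levels, but also that the optimal penalties soon exceed the hardware range and that the samples become less Gibbs-like as $C$ grows. They concluded that scalability would require a way to raise the code distance that neither exhausts the penalties nor spoils thermalization.

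Later work on embedded sampling has added to the concern. Marshall, Di Gioacchino and Rieffel~\cite{Perils} showed, within an annealed approximation, that unbroken chains are exponentially rare at fixed temperature and chain strength. They also proved that a natural class of decoders, including majority vote, is necessarily biased. Embedding biases quantum thermal sampling as well~\cite{PerilsQ}. Universal spin models can reproduce arbitrary Gibbs distributions~\cite{DC,RD}, but they do so below an energy cutoff that must be raised to reduce the error. A threshold temperature is known for deterministic circuits stored in classical spin systems~\cite{CBB}. We know of no earlier encoding with a proven sampling guarantee for arbitrary weights on Chimera at fixed temperature and bounded couplers.

In this work we give such an encoding, which we call the ribbon code. Within the quasi-static model it achieves $\eta=2$ up to logarithms, while the distance from the target Gibbs distribution tends to zero and the penalty stays constant. We prove that this qubit cost is essentially optimal, that the standard embedding of NQAC is limited to $\eta\le1$, and that the code preserves thermal decorrelation up to a polynomial overhead. All results are analytical.

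Several ingredients are known. Boosting the energy scale with ferromagnetically linked copies of a problem is due to Refs.~\cite{PAL,YBL}, and such stacked models remain under numerical study~\cite{Abe}. The square-octagon lattice was embedded in Chimera in Ref.~\cite{King}, and our crossing pattern is that of the clique embedding~\cite{Choi}. What is new is their combination with ribbons of logarithmic width and calibrated couplers, and an argument showing that the copies stay locked even though the total problem energy far exceeds the energy of a break.

Section~\ref{sec:bg} fixes the device model and reviews NQAC and Boltzmann machines. We describe the code in Sec.~\ref{sec:methods}, present the results in Sec.~\ref{sec:results}, and discuss their scope in Sec.~\ref{sec:disc}. The appendices contain the supporting proofs.

\section{Technical Background}
\label{sec:bg}

\subsection{Device model}

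The Chimera graph is a square array of $K_{4,4}$ cells. The four vertical qubits of a cell couple to their counterparts in the cells to the north and south, and the four horizontal qubits to those in the cells to the east and west.

We assume that the annealer returns computational basis measurements of the Gibbs state at its freezing point,
\begin{equation}
\varrho\propto\exp\Big(g\sum_u\sigma^x_u+\sum_u h_u\sigma^z_u+\sum_{uv}J_{uv}\sigma^z_u\sigma^z_v\Big),
\label{eq:device}
\end{equation}
with programmable $|J_{uv}|\le K$ and $|h_u|\le 2K$. The inverse temperature and the sign of the energy have been absorbed into the parameters. Thus $K$ and $g\ge 0$ are the largest coupling and the transverse field in units of the temperature. Both are constants of the device. The letter $c$ and the $O(\cdot)$ notation denote constants that depend only on $K$ and $g$.

We say that the device is \emph{below threshold} if either
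\begin{subequations}
\label{eq:thr}
\begin{align}
&g=0\ \text{ and }\ K>K_c\approx0.695,\quad\text{or}\label{eq:thr1}\\
&e^{-K}+16g^2/K<1/343 .\label{eq:thr2}
\end{align}
\end{subequations}
Here $K_c$ is the Ising critical coupling of the square-octagon lattice~\cite{Codello}. For every $g$, Eq.~\eqref{eq:thr2} holds once $K$ is large enough.

\subsection{NQAC}

NQAC replaces each of $N$ logical qubits by $C$ code qubits, joined pairwise by a ferromagnetic code penalty. Each logical coupling is copied onto all $C^2$ pairs of code qubits. The resulting complete graph is then minor embedded, so that each code qubit becomes a ferromagnetic chain of about $CN/4$ physical qubits. Samples are decoded by majority vote. The scheme is called penalty-limited when the penalties it needs are larger than the hardware allows~\cite{VL,LAL}.

\subsection{Boltzmann machines}

A fully visible Boltzmann machine with parameters $\theta=(b,w)$ is the distribution $P_\theta(x)=e^{\Phi_\theta(x)}/Z(\theta)$ on $x\in\{\pm1\}^N$, where
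\begin{equation}
\Phi_\theta(x)=\sum_i b_ix_i+\sum_{i<j}w_{ij}x_ix_j .
\end{equation}
We take $N\ge2$ and $|b_i|,|w_{ij}|\le W$. For a fixed problem Hamiltonian, $W$ is proportional to $1/T_{\rm eff}$. The gradient of the log-likelihood is the difference between the averages of $x_i$ and $x_ix_j$ over the data and over $P_\theta$.

We measure the quality of the decoded distribution $Q$ by $d(Q,P_\theta)=\frac12\sum_x|Q(x)-P_\theta(x)|$. This is at least as large as the distance from Gibbs used in Ref.~\cite{LAL}, where states are grouped by energy and the temperature is fitted.

\section{Methods}
\label{sec:methods}

The code has two parameters: an even integer $r$, which sets the width of the ribbons, and a number of rounds $R$, which sets the energy boost.

\subsection{Layout}

Divide the chip into \emph{tiles} of $8r\times8r$ cells, and group these into \emph{blocks} of $N\times N$ tiles. Each logical spin is assigned a path of tiles, and the $N$ paths travel side by side along a self-avoiding path of blocks.

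Where the path of blocks goes straight, each spin keeps to its own row or column of tiles. Where it turns, say from the west side to the south side, spin $i$ visits the tiles
\begin{equation}
(i,1),\dots,(i,i),(i+1,i),\dots,(N,i).
\end{equation}
Its $j$th tile is shared with spin $j$, except for the $i$th, which it occupies alone. Other turns are rotations and reflections of this one, and at most reverse the order of the labels $j$. No tile is used more than twice.

We call the first $R$ turns \emph{rounds}, and add $\lceil(r+1)/N\rceil$ further turns for readout. A square wave running through successive pairs of rows turns at almost every block. The whole path therefore fits on a square chip with
\begin{equation}
n=O\big(N^2r^2(R+r/N)\big)
\label{eq:n}
\end{equation}
qubits.

\subsection{Ribbons}

In each cell of its tiles, a logical spin receives four qubits, one for each side of the cell. The north and south qubits are vertical and the east and west qubits horizontal, so the four form a cycle. Qubits on facing sides of adjacent cells are joined whenever the cells lie in the same tile or in consecutive tiles of the path. The resulting \emph{ribbon} is a strip of the planar square-octagon lattice. All of its couplers are penalties of strength $K$.

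Two ribbons can share a tile. Adjacent cells are joined by four couplers, and we reserve the pairs $\{1,2\}$ and $\{3,4\}$ alternately along each row and column of cells. Every side of every cell then has two qubits of its own, one for each ribbon.

In each of its tiles a ribbon has one \emph{port}, a qubit in the central cell. In a shared tile we use the north qubit of one ribbon and the east qubit of the other, so that a hardware coupler joins the two ports. Elsewhere we use the north qubit. Let $M$ be the total number of ports.

\subsection{Calibration and decoding}

A port follows the magnetization of its ribbon only imperfectly, and we compensate for this when programming. Let $\Lambda_s(o)$ be the set of qubits of a ribbon in the cells within $\ell_\infty$ distance $s$ of a cell $o$. Let $H_r$ be the dimensionless Hamiltonian of $\Lambda_r(o)$, with its penalties, its transverse field, and all outside neighbors fixed to $+1$. Let $p$ be a qubit of the cell $o$; by symmetry the choice does not matter. With primes denoting a second copy, define
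\begin{subequations}
\begin{align}
z_1(J)&=\Tr e^{-H_r+J\sigma^z_p}/\Tr e^{-H_r},\\
z_2(J)&=\Tr e^{-H_r-H_r'+J\sigma^z_p\sigma^z_{p'}}/(\Tr e^{-H_r})^2,\\
f_k(J)&=\tfrac12\ln[z_k(J)/z_k(-J)],\quad k=1,2 .
\end{align}
\end{subequations}
These functions do not depend on the problem. For $g=0$ they reduce to $f_k(J)=\artanh(m_r^k\tanh J)$, where $m_r$ is the magnetization of $p$ in the box.

In every round we program
\begin{equation}
J=f_2^{-1}(w_{ij}/R),\qquad h=f_1^{-1}(b_i/R)
\label{eq:program}
\end{equation}
on the coupler between the ports of ribbons $i$ and $j$, and on the unshared port of ribbon $i$, respectively. We call these the \emph{problem terms}. Each port enters at most one of them. All remaining fields and couplers are zero.

The decoded spin $\hat x_i$ is the majority vote of $r+1$ ports of ribbon $i$ in the readout turns. No samples are discarded.

\subsection{Break cost}

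If ribbons break inside a round, that round sees a modified problem. For $\tau\in\{\pm1\}^{N\times N}$, let $\theta^\tau$ have biases $b_i\tau_{ii}$ and weights $w_{ij}\tau_{ij}\tau_{ji}$. Let $k(\tau)$ count the pairs $(i,j)$ with $\tau_{ij}\ne\tau_{i,j+1}$. Negating a row of $\tau$ amounts to $x_i\mapsto-x_i$, so it leaves $Z(\theta^\tau)$ unchanged. We define the \emph{break cost} $\lambda(\theta)$ as the least $\lambda\ge0$ for which
\begin{equation}
Z(\theta^\tau)\le e^{\lambda k(\tau)}Z(\theta)\quad\text{for all }\tau .
\label{eq:lambda}
\end{equation}

\begin{lemma}
\label{lem:lambda}
Always $\lambda(\theta)\le2NW$. If the parameters have fixed magnitudes and independent uniform signs, then $\lambda(\theta)\le6W\sqrt{N\ln N}$ with probability at least $1-N^{-2}$.
\end{lemma}

The proof is in Appendix~\ref{app:lambda}.

\subsection{Random-cluster representation}

The Suzuki--Trotter formula~\cite{Suzuki} replaces each qubit by a ring of $S$ classical spins $\sigma_u(t)$. The programmed parameters are divided by $S$, and neighbors in a ring have coupling $K_t$, where $e^{-2K_t}=\tanh(g/S)$. As $S\to\infty$, the law of one slice converges to the output of Eq.~\eqref{eq:device}. Our estimates are uniform in large $S$. For $g=0$ we take $S=1$ and omit the ring couplings.

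Without the problem terms, the ribbons are independent ferromagnets in zero field. Let $\rho$ be their Edwards--Sokal measure on bonds and spins~\cite{ES,Grimmett}. Its bond marginal is the random-cluster model with cluster weight $2$, and each open cluster has an independent uniform spin. The device corresponds to
\begin{equation}
\pi=\rho\,e^{U}/\rho(e^U),\qquad U=\sum_eJ_eX_e ,
\label{eq:pi}
\end{equation}
where $e$ runs over the problem terms, and $X_e\in[-1,1]$ is the average over $t$ of $\sigma_p(t)\sigma_{p'}(t)$ or of $\sigma_p(t)$. In the same way, $z_k(J)$ is the limit of the mean of $e^{JX}$ in one or two boxes with plus boundary conditions. We write $m_s$ for the magnetization of $p$ in such a box of radius $s$.

Call a ribbon edge $uv$ \emph{locked} if all $2S$ spins of $u$ and $v$ are connected by open bonds among themselves. For $g=0$ this just means that $uv$ is open. Let $\mathcal A_r(o)$ be the event that $\Lambda_{2r}(o)\setminus\Lambda_r(o)$ contains a circuit of locked edges surrounding $\Lambda_r(o)$.

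Two such circuits whose centers are $2r$ apart along an axis must intersect. Indeed, both surround the cell midway between the centers, and each surrounds a cell that lies outside the other.

\begin{lemma}
\label{lem:rc}
Below threshold there are constants $a>0$ and $0<m_0\le1$ such that, for large $r$ and $S$:

(a) If $\Lambda_{3r}(o)$ lies in the interior of a ribbon, then $\mathcal A_r(o)$ fails with $\rho$-probability at most $e^{-ar}$, conditionally on any state of the bonds outside $\Lambda_{3r}(o)$.

(b) For even $r$, $m_0\le m_{2r}\le m_r\le m_{2r}+3e^{-ar/2}$.

(c) The odd functions $f_1,f_2$ have slopes between $m_0^2/2$ and $1$ on $[-J_0,J_0]$, where $J_0=m_0^2/4$.
\end{lemma}

The proof is in Appendix~\ref{app:rc}. By part (c), if $R\ge8W/m_0^4$ then Eq.~\eqref{eq:program} is well defined and $|J_e|\le J_0\le1/4$, which is within the hardware range.

\section{Results}
\label{sec:results}

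\subsection{Distance from the Gibbs distribution}

\begin{theorem}
\label{thm:main}
Let the device be below threshold. Given $N$, $W>0$, $0\le\lambda_0\le2NW$ and $0<\epsilon\le1/2$, put $\ell=\ln[N(1+W)/\epsilon]$. There is a ribbon code on
\begin{equation}
n\le c\,\big[N^2(1+W)\ell^2+N^2\lambda_0\ell+N\ell^3\big]
\label{eq:main}
\end{equation}
qubits such that $d(Q,P_\theta)\le\epsilon$ for every $\theta$ with parameters bounded by $W$ and $\lambda(\theta)\le\lambda_0$. The choice $\lambda_0=2NW$ covers all such Boltzmann machines.
\end{theorem}

The target is the \emph{classical} Gibbs distribution, even when $g>0$. Note also that a break costs energy of order $r=O(\ell)$, while the total force on a logical spin can be $NW$. The penalties therefore cannot simply overpower the problem. Instead, the proof uses the fact that all rounds are copies of one another.

\begin{proof}
Take $R=\lceil8W/m_0^4+4\lambda_0/(ar)\rceil$ and put $\zeta=3e^{-ar/2}$. We fix $r$ at the end.

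\emph{Step 1: faults are rare under $\rho$.}
For a port $p$ in cell $o$, let $\gamma_p$ be the outermost circuit realizing $\mathcal A_r(o)$, if there is one. Let $y_p$ be the common spin on $\gamma_p$. If there is no circuit, put $y_p=\sigma_p(0)$.

A \emph{link} is a pair of consecutive ports $p,p'$ on a ribbon. It is \emph{faulty} unless both circuits exist and $y_p=y_{p'}$. Let $F$ be the number of faulty links.

Place five cells $o$ at spacing $2r$ from $p$ to $p'$. If all five events $\mathcal A_r(o)$ hold, then successive circuits intersect and the link is not faulty. By Lemma~\ref{lem:rc}(a), one of the five fails with probability at most $5e^{-ar}$, conditionally on all bonds outside the two tiles of the link. Any set $D$ of links has a subset of size at least $|D|/2$ in which no two links share a port. Hence
\begin{equation}
\rho(\text{all links in }D\text{ are faulty})\le\zeta^{|D|}.
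\label{eq:faults}
\end{equation}

\emph{Step 2: integrating out the ports.}
Condition on the circuits $\gamma_p$, and on all bonds and spins that are not strictly inside one of them. The event that a given circuit is outermost depends only on bonds on or outside it. The interiors are therefore independent Ising models, with boundary spins $y_p$.

Let $x_i$ be the value of $y_p$ at the first port of ribbon $i$. Let $\Xi$ be the conditioned data, with the spins of each ribbon $i$ multiplied by $x_i$. Flipping a whole ribbon preserves $\rho$. So under $\rho$ the vector $x$ is uniform and independent of $\Xi$, while $F$ and the relative signs $\tau_p=x_iy_p$ are functions of $\Xi$.

Consider a coupler term whose ports both have circuits. Each interior contains $\Lambda_r$ and is contained in $\Lambda_{2r}$. By monotonicity in the domain, the ring $y_p\sigma_p(\cdot)$ can be coupled to lie below the ring of $p$ in the plus box $\Lambda_r$. By Lemma~\ref{lem:rc}(b), the mean absolute difference of the two rings is then at most $3e^{-ar/2}$. Doing this for both ports changes the logarithm of the mean of $e^{J_eX_e}$ by at most
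\[
J_0e^{2J_0}\cdot6e^{-ar/2}<2.5\,e^{-ar/2}.
\]
For large $S$ the Trotter error in $\ln z_2$ is below $0.5\,e^{-ar/2}$. So, within a factor $e^{\pm\zeta}$, the conditional mean of $e^{J_eX_e}$ equals
\begin{equation}
z_2(J_ey_py_{p'})=A_e\exp(w_{ij}y_py_{p'}/R),
\label{eq:edge}
\end{equation}
where $A_e=\sqrt{z_2(J_e)z_2(-J_e)}$. Field terms are treated in the same way with $z_1$.

At most $2F$ terms have a port with no circuit. For each of these, both the conditional mean and the expression in Eq.~\eqref{eq:edge} lie in $[e^{-1/4},e^{1/4}]$. Multiplying over all terms gives
\begin{equation}
\rho(e^U|\Xi,x)=A\exp\Big[\frac1R\sum_{\alpha=1}^R\Phi_{\theta^{\tau_\alpha}}(x)+\Delta\Big],
\label{eq:eff}
\end{equation}
with $A=\prod_eA_e$ and $|\Delta|\le M\zeta+F$. Here $(\tau_\alpha)_{ij}$ is the relative sign at port $j$ of ribbon $i$ in round $\alpha$. A sign can change only across a faulty link, so $\sum_\alpha k(\tau_\alpha)\le F$.

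\emph{Step 3: faults remain rare under $\pi$.}
H\"older's inequality and Eq.~\eqref{eq:lambda} give
\begin{align}
\sum_x\prod_{\alpha=1}^R e^{\Phi_{\theta^{\tau_\alpha}}(x)/R}
&\le\prod_{\alpha=1}^R Z(\theta^{\tau_\alpha})^{1/R}\nonumber\\
&\le Z(\theta)\,e^{\lambda_0F/R}.
\label{eq:holder}
\end{align}
When $F=0$, every $\tau_p$ equals $1$ and the left side is exactly $Z(\theta)$. Put $B=2^{-N}AZ(\theta)$ and $\delta=M\zeta e^{1+\lambda_0/R}$. There are at most $M$ links, so summing Eq.~\eqref{eq:faults} over nonempty sets $D$ yields
\begin{subequations}
\begin{align}
\rho(e^U;F\ge1)&\le Be^{M\zeta}(e^{\delta}-1),\\
\rho(e^U;F=0)&\ge Be^{-M\zeta}(1-M\zeta).
\end{align}
\end{subequations}
For $\delta\le1/10$ the ratio of these bounds is at most $2\delta$. Thus $\pi(F\ge1)\le2\delta$.

\emph{Step 4: decoding.}
On $F=0$, Eq.~\eqref{eq:eff} shows that
\begin{equation}
e^{-2M\zeta}\le\pi(x|\Xi)/P_\theta(x)\le e^{2M\zeta}.
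\label{eq:ratio}
\end{equation}
This conditional law is therefore within distance $2M\zeta\le\delta$ of $P_\theta$. The readout ports do not appear in $U$. Given $(\Xi,x)$ with $F=0$, they are independent, and those of ribbon $i$ have $x_i\langle\sigma_p(0)\rangle\ge m_0$. Hoeffding's inequality bounds the probability of $\hat x\ne x$ by $Ne^{-m_0^2r/2}$. Letting $S\to\infty$,
\begin{equation}
d(Q,P_\theta)\le3\delta+Ne^{-m_0^2r/2}.
\end{equation}

Our choice of $R$ gives $\lambda_0/R\le ar/4$, and hence $\delta\le9Me^{-ar/4}$. Also $M=O(rN^3(1+W))$. Taking $r$ to be a large enough constant multiple of $\ell$ makes $\delta\le\epsilon/6$ and $Ne^{-m_0^2r/2}\le\epsilon/2$. Equation~\eqref{eq:n} now gives Eq.~\eqref{eq:main}.
\end{proof}

There is no conflict with Ref.~\cite{Perils}. Perfectly aligned ribbons are exponentially rare here too, and the output is not exactly Gibbs. The small flipped domains only renormalize the problem terms, and the calibration undoes this up to an error exponentially small in $r$.

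\subsection{Effective temperature and training}

For a fixed problem Hamiltonian, and $\epsilon$ any fixed power of $T_{\rm eff}$, Theorem~\ref{thm:main} gives
\begin{equation}
T_{\rm eff}=O\big((\ln^2n)/n\big).
\end{equation}
With the qubit budget $n\propto C^2$ of NQAC, this is $C^{-2}\ln^2C$. Both the temperature and the distance from Gibbs now decrease as the code grows.

The dependence on $N$ is also mild. The Sherrington--Kirkpatrick model with random signs at a fixed temperature has $W=O(N^{-1/2})$. By Lemma~\ref{lem:lambda}, it can be sampled to fixed accuracy with $O(N^2\ln^2N)$ qubits, compared with about $N^2/4$ for the unprotected clique embedding.

The guarantee extends to a whole training run. With $\lambda_0=2NW$, one layout serves every iterate in the box $[-W,W]^\nu$, where $\nu=N(N+1)/2$. Each component of the sampled gradient lies in $[-2,2]$ and has bias at most $2\epsilon$. The log-likelihood $\mathcal L$ is concave. Projected stochastic gradient ascent for $I$ steps, with learning rate $W/\sqrt I$, therefore has an average iterate $\bar\theta$ that obeys
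\begin{equation}
\max_{\theta\in[-W,W]^\nu}\mathcal L(\theta)-\mathbb E\,\mathcal L(\bar\theta)\le4\nu W\big(I^{-1/2}+\epsilon\big).
\end{equation}
The first term is the standard regret bound~\cite{Zinkevich} for diameter $2W\sqrt\nu$ and gradient norm $2\sqrt\nu$. The second bounds the inner product of the bias with a difference of two points in the box.

\subsection{Comparison to NQAC}

Minor-embedded NQAC leaves stretches of one-dimensional chain between its code penalties and its problem couplers. In the standard layout these stretches grow with $C$, and this rules out the quadratic boost.

\begin{proposition}
\label{prop:nqac}
Let $g=0$ and let $C$ be a multiple of $4$. Embed NQAC by the triangular clique embedding~\cite{Choi}, with the code qubits of each logical qubit on consecutive chains. Suppose the only problem couplers join logical qubits $1$ and $3$ and have strength $J$. For any penalties and any fixed decoder, the outputs satisfy
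\begin{equation}
d(Q_J,Q_0)^2\le4e^{2K}C^2J^2+\tfrac12C^2|J|(1-e^{-2K})^{C/4}.
\end{equation}
\end{proposition}

\begin{proof}
After flipping logical qubit $3$ if necessary, the model is a ferromagnet. Its random-cluster measure is dominated by independent percolation, in which a coupler $J_e$ is open with probability $1-e^{-2J_e}$~\cite{Grimmett}.

For the ends $u,v$ of a problem coupler to be connected, the open chain segment through $u$ must either reach a code penalty or touch an open problem coupler. The code penalties are at least $C/4$ steps away. The segment has mean size at most $2e^{2K}$, and each qubit has at most four problem couplers. Hence
\[
\langle\sigma_u\sigma_v\rangle\le2(1-e^{-2K})^{C/4}+16e^{2K}|J| .
\]
The symmetrized relative entropy between the physical distributions at $J$ and at $0$ is $|J|\sum_{uv}\langle\sigma_u\sigma_v\rangle$, summed over the $C^2$ problem couplers. By Pinsker's inequality it is at least four times their squared distance, and decoding cannot increase that distance.
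\end{proof}

A logical weight of order one thus requires $|J|=\Omega(1/C)$, that is, $\eta\le1$ for this layout. The ribbon code produces the same weight with couplers of order $1/R$, which is $C^{-2}$ up to logarithms.

\subsection{Optimality of the qubit cost}

We consider two classes of encodings. An encoding is \emph{monotone} if each physical parameter is a monotone function of a single logical parameter, and the decoder does not depend on $\theta$. NQAC at fixed penalties and the ribbon code are both monotone.

A \emph{block embedding} of a sign matrix $s_{ij}=\pm1$ at scale $W'$ assigns disjoint connected sets of qubits $V_i$ to the logical spins. Couplers within a set are ferromagnetic, and there are no fields. A coupler $e$ between $V_i$ and $V_j$ has strength $s_{ij}c_e$, where the $c_e\ge0$ sum to $W'$ for each pair. The sets and the $c_e$ are chosen independently of $s$. A \emph{codeword} is a configuration that is constant on each $V_i$.

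\begin{theorem}
\label{thm:lower}
(a) A monotone encoding that achieves $d(Q,P_\theta)\le1/20$ for all $\theta$ bounded by $W$ uses $n\ge\lfloor W\rfloor N(N-1)/(140K)$ qubits.

(b) Let $s$ be uniformly random. If a block embedding in Chimera uses $n<\lfloor N/2048\rfloor N^{3/2}W'/(2K)$ qubits, then with probability at least $1-2(2/e)^N$ no codeword is a ground state of its Ising Hamiltonian.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Part (a) holds for any $g$ and any decoder, and shows that $T_{\rm eff}$ cannot fall faster than $1/n$. Part (b) shows that any block embedding of a spin glass is penalty-limited unless $n=\Omega(N^{5/2}W')$, in line with the $\sqrt N$ chain strength observed in Ref.~\cite{Venturelli}.

For weights $Ws_{ij}$ with $W\ge1$, the ribbon code is a block embedding with $W\le W'\le2W/m_0^2$. By Lemma~\ref{lem:lambda} it needs only $N^{5/2}W$ qubits up to logarithms. We check in Appendix~\ref{app:lower} that at this cost it also has a codeword as a ground state. The exponent $5/2$ is therefore sharp.

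\subsection{Thermalization}

A code that made logical spins too hard to flip would be of little use. To address this we take $g=0$ and model the device by heat-bath dynamics, in which each qubit is updated at unit rate. Let $t_L$ be the inverse spectral gap of the same dynamics applied directly to $P_\theta$.

\begin{theorem}
\label{thm:time}
In the setting of Theorem~\ref{thm:main} with $g=0$, let $\hat x_t$ be the decoded state of the stationary physical process. For any $\psi:\{\pm1\}^N\to[-1,1]$, put $\bar\psi=\psi-P_\theta(\psi)$. Then
\begin{equation}
\big|\mathbb E[\bar\psi(\hat x_0)\bar\psi(\hat x_t)]\big|\le c\sqrt{t_L}\,\Big(\sqrt{e^{c\ell}/t}+\epsilon\sqrt N\Big).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:time}. Choosing $\epsilon=\epsilon'/\sqrt{Nt_L}$, every decoded observable decorrelates to within $O(\epsilon')$ in a time polynomial in $N$, $W$, $t_L$ and $1/\epsilon'$. The logarithmic width of the ribbons is essential here, since the time to flip a ribbon is bounded exponentially in its width.

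\section{Discussion}
\label{sec:disc}

We have shown that, for a thermal sampler below threshold, the limitations found in Ref.~\cite{LAL} can be removed by a change of encoding. On the same hardware graph, with a constant penalty and majority-vote decoding, the effective temperature can be lowered at the best possible rate up to logarithms, while the output converges to the target Gibbs distribution. Some threshold is unavoidable. For $g=0$ and $6\tanh K<1$ the device satisfies Dobrushin's condition and can be simulated classically in polynomial time. An efficient encoding of all Boltzmann machines would then imply $\mathrm{RP}=\mathrm{NP}$.

Several caveats apply. First, Theorem~\ref{thm:main} assumes that the device prepares the state in Eq.~\eqref{eq:device}, with known $K$ and $g$. In a real anneal the freezing point shifts with the encoding~\cite{LAL}. Theorem~\ref{thm:time} concerns decorrelation in equilibrium at $g=0$; it does not bound the time needed to reach equilibrium, and we claim no quantum speedup. Second, we have not treated control errors. Random fields destroy ferromagnetic order in two dimensions~\cite{AW}, so we expect the required precision to increase with the size of the code. Third, the result is asymptotic. We have not optimized the constants, Eq.~\eqref{eq:thr2} is a crude sufficient condition, and the construction as given exceeds the size of present processors.

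Two questions remain open. For worst-case weights our cost is $N^3W$ up to logarithms, compared with the lower bound $N^{5/2}W$. It would also be valuable to extend the guarantee at $g>0$ to the entire ordered phase of the ribbons.

\appendix

\section{Random-cluster estimates}
\label{app:rc}

We prove Lemma~\ref{lem:rc}, using the domain Markov property, the comparison of boundary conditions and planar duality~\cite{Grimmett}. The magnetization $m_s$ is the probability, in the wired box $\Lambda_s$, that $p$ is connected to the boundary. It decreases as the domain grows.

If $\mathcal A_r(o)$ fails, then a self-avoiding path in the dual lattice traverses the annulus and crosses only unlocked edges. Each of the $r$ concentric rings of cells contains a circuit, so the path has at least $r$ edges. It also spans at least $r-1$ cell spacings. There are $O(r^2)$ possible starting faces.

\subsection{Part (a) under Eq.~\eqref{eq:thr1}}

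We use two results of Ref.~\cite{DRT}, for cluster weight $q\ge1$. On a doubly periodic planar graph, the critical points of the graph and of its dual correspond under duality (their Theorem 1.4). On a quasi-transitive graph below the critical point, the center of a wired ball of radius $s$ is connected to its boundary with probability at most $e^{-c's}$, for some $c'>0$ (their Theorem 1.2 and the remark after it).

Since $K>K_c$, the dual model is subcritical. A dual step moves at most one cell spacing, so the path above leaves the dual ball of radius $\lfloor r/2\rfloor$ around its starting face. This ball lies within $\Lambda_{3r}(o)$. Under any conditioning outside, its dual bonds are dominated by the wired measure. A union bound gives the failure probability $O(r^2)e^{-c'r/2}$, which proves (a). Moreover, $m_r$ is at least the spontaneous magnetization, which is positive and which we take as $m_0$.

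\subsection{Part (a) under Eq.~\eqref{eq:thr2}}

Given all other bonds, a bond with coupling $J$ is open with probability at least $\tanh J$. The bonds therefore dominate independent ones, with each spatial bond open with probability $\kappa=\tanh(K/S)$ and each ring bond closed with probability at most $2g/S$. Being locked is an increasing event, so it suffices to consider independent bonds.

An edge $uv$ corresponds to a ladder with two circular rails and $S$ rungs. Call a position \emph{cut} if at least one rail is closed there. The ladder is connected provided that some rung is open, that no position has both rails closed, and that every arc between two distinct cuts contains an open rung. So $uv$ is unlocked with probability at most
\[
(1-\kappa)^S+S\Big(\frac{2g}S\Big)^2+S\Big(\frac{4g}S\Big)^2\sum_{j\ge1}(1-\kappa)^j .
\]
This tends to $e^{-K}+16g^2/K$. For large $S$ it is thus at most some constant $u_0<1/343$.

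The edges of the lattice split into three matchings: the edges between cells, and two alternating classes within cells. Any $j$ edges therefore include at least $j/3$ that are vertex disjoint, and these are locked independently. The dual lattice has maximum degree $8$. So the probability that a given face starts a self-avoiding dual path across $j$ unlocked edges is at most $2(7u_0^{1/3})^j$. Since $7u_0^{1/3}<1$, this proves (a).

The same count gives a constant $D$ such that, with probability at least $1/2$, no unlocked dual circuit surrounds $\Lambda_D$. By the Harris inequality, with probability at least $m_0=\frac12(1-u_0)^{O(D^2)}$ this holds and all edges of $\Lambda_D$ are locked as well. Then $p$ belongs to an infinite locked cluster. Hence $m_r\ge m_0$ for all $r$ and large $S$.

\subsection{Parts (b) and (c)}

Only the last inequality of (b) remains. Apply (a) at scale $r/2$ to three cells on an axis, at distances $0$, $r$ and $2r$ from the cell of the port $p$. The outermost circuit around the first cell has its interior within $\Lambda_r$. Conditionally on this circuit, $p$ is therefore connected to it with probability at least $m_r$. If the other two circuits exist, the three form a connected set that leaves $\Lambda_{2r}$. Comparing with the wired box,
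\[
m_{2r}\ge\rho(p\leftrightarrow\Lambda_{2r}^c)\ge(1-e^{-ar/2})m_r-2e^{-ar/2},
\]
which gives (b).

For (c), work at finite $S$, and let $\mu(J)$ be the mean of $X$ in the measure tilted by $e^{JX}$. Then $f_k'(J)=[\mu(J)+\mu(-J)]/2$. We have $|\mu|\le1$ and $\mu(0)=m_r^k\ge m_0^2$. The derivative $\mu'$ is a variance, so it lies in $[0,1]$. Hence $m_0^2-|J|/2\le f_k'(J)\le1$. The resulting bounds on difference quotients persist as $S\to\infty$.

\section{Bounds on the break cost}
\label{app:lambda}

We prove Lemma~\ref{lem:lambda}. By negating rows, assume $\tau_{i1}=1$ for all $i$. If $k(\tau)=k$, then at most $k$ rows contain a minus sign. So $\theta^\tau$ is obtained from $\theta$ by negating a set $\mathcal I$ of at most $kN$ parameters. This changes $\Phi$ by at most $2kNW$, which proves the first claim.

For random signs, condition on the signs outside $\mathcal I$ and put $Y=\ln Z(\theta^\tau)-\ln Z(\theta)$. Negating all signs in $\mathcal I$ negates $Y$, so $Y$ has mean zero. Changing one sign changes $Y$ by at most $4W$. McDiarmid's inequality~\cite{McD} gives
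\[
\Pr\big(Y>6kW\sqrt{N\ln N}\big)\le N^{-9k/2}.
\]
There are at most $N^{2k}$ such patterns $\tau$, and $\sum_{k\ge1}N^{-5k/2}\le N^{-2}$. This proves the second claim. The same proof applies with $\ln Z(\theta)$ replaced by $\max_x\Phi_\theta(x)$.

\section{Lower bounds}
\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:lower}(a)}

Suppose the exponents of two Gibbs states $\varrho,\varrho'$ differ by $V$. Their symmetrized relative entropy is $|\Tr(\varrho-\varrho')V|\le\|\varrho-\varrho'\|_1\|V\|$. By Pinsker's inequality it is also at least $\|\varrho-\varrho'\|_1^2$. Hence $\|\varrho-\varrho'\|_1\le\|V\|$.

Fix a pair $i<j$ and an integer $0\le t<\lfloor W\rfloor$. Take $b_i=t$, $b_j=-t$, and all other parameters except $w_{ij}$ equal to zero. The event $(x_i,x_j)=(1,-1)$ has probability at least $1/4$ when $w_{ij}=t$. It has probability at most $1/(1+2e^2)<0.07$ when $w_{ij}=t+1$. The two outputs are therefore at distance at least $0.08$, and $\|V\|\ge0.16>1/7$.

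So the physical parameters assigned to $w_{ij}$ change by a total of at least $1/7$ on each of these $\lfloor W\rfloor$ steps. By monotonicity, the changes add up without cancellation. There are at most $3n$ couplers, each of range $2K$, and $n$ fields, each of range $4K$. Summing over pairs gives $10Kn\ge\lfloor W\rfloor N(N-1)/14$.

\subsection{Proof of Theorem~\ref{thm:lower}(b)}

Measure the \emph{value} of a configuration as its exponent in Eq.~\eqref{eq:device} at $g=0$, minus the sum of all penalties. By Hoeffding's inequality and a union bound, every codeword has value at most $N^{3/2}W'$, except with probability $(2/e)^N$.

Let $D=\lfloor N/2048\rfloor\ge1$, and partition the cells into $D\times D$ squares. At most $n$ couplers between cells are in use, so some shift of the partition cuts at most $n/D$ of them. Each square has $16D$ couplers on its boundary and at most $24D^2$ inside.

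No set $V_i$ lies entirely within one square. If one did, every other set would either lie within that square or contain the outer end of a boundary coupler. At least $N-16D$ sets would then lie within the square, and they would need more than $24D^2$ couplers. Since the sets are connected, it follows that each square meets at most $16D$ of them.

Give one sign to the part of each $V_i$ in each square. Let $Y$ be the largest total that the uncut problem couplers can contribute under such an assignment. In a given square, let $a_{ij}$ be the sum of the $c_e$ between $V_i$ and $V_j$. Choose the signs in order, aligning $x_i$ with $\sum_{j<i}a_{ij}s_{ij}x_j$. The signs $s_{ij}$ in this sum are independent of the earlier choices. By Khintchine's inequality~\cite{Szarek}, the mean gain at step $i$ is at least
\[
\Big(\tfrac12\sum_{j<i}a_{ij}^2\Big)^{1/2}\ge\sum_{j<i}a_{ij}\big/\sqrt{32D}.
\]
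Changing one $s_{ij}$ changes $Y$ by at most $2W'$. So $Y\ge\mathbb EY-N^{3/2}W'$, except with probability $e^{-N}$.

Each cut coupler costs at most $2K$, including, for a problem coupler, its absence from $\mathbb EY$. Some configuration therefore has value at least
\[
\frac{N(N-1)W'}{2\sqrt{32D}}-N^{3/2}W'-\frac{2Kn}{D}\ge2N^{3/2}W'-\frac{2Kn}D .
\]
Under the hypothesis on $n$ this exceeds $N^{3/2}W'$, which completes the proof.

\subsection{Ground states of the ribbon code}

Given a classical configuration, define circuits, the signs $y_p$ and faults as before, with ``locked'' now meaning that the penalty is satisfied. Let $G$ be the number of ports with $\sigma_p\neq y_p$. Each such port has a violated penalty inside its own circuit. Each faulty link has at least $r$ violated penalties in its two tiles, and each penalty is counted by at most two links. The penalties thus lose at least $KG+KrF/2$.

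Replacing each $\sigma_p$ by $y_p$ changes the problem terms by at most $2J_0G\le KG$. By Appendix~\ref{app:lambda}, applied to $\max_x\Phi$ in each round, they then exceed those of the best codeword by at most $6W'\sqrt{N\ln N}\,F/R$. This holds with probability at least $1-N^{-2}$ over $s$. A codeword is therefore a ground state once $R\ge12W'\sqrt{N\ln N}/(Kr)$. This requirement changes Eq.~\eqref{eq:main}, with $\lambda_0=O(W\sqrt{N\ln N})$, only by a constant factor.

\section{Decorrelation of decoded samples}
\label{app:time}

We prove Theorem~\ref{thm:time}. Let $\mathcal E$ be the Dirichlet form of the physical dynamics. Let $B_i$ consist of ribbon $i$ together with the boxes $\Lambda_{2r}$ around all ports of other ribbons that are coupled to it. Every qubit belongs to at most two of the $B_i$.

We first bound the relaxation time of $B_i$ with its exterior held fixed, by the cut-width argument of Ref.~\cite{BKMP}. Order its qubits tile by tile along the ribbon and row by row within a tile, inserting each attached box after its tile. At most $\chi=O(r)$ nonzero couplers cross any cut of this order.

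Join two configurations $\sigma,\sigma'$ by changing their spins in this order. An intermediate configuration $\xi$ and its complement $\xi'$, which takes the other choice at every qubit, determine $\sigma$ and $\sigma'$ once the position of the cut is known. All terms that do not cross the cut cancel, so $\pi(\sigma)\pi(\sigma')\le e^{4K\chi}\pi(\xi)\pi(\xi')$ for the conditional measure. The flip rates are bounded below by a constant. The canonical path bound thus gives a relaxation time of at most $c|B_i|e^{4K\chi}\le e^{c\ell}$. For any function $v$ of the spins, let $v_i$ be its conditional mean given the spins outside $B_i$. We conclude that
\begin{equation}
\sum_i\pi\big((v-v_i)^2\big)\le2e^{c\ell}\mathcal E(v).
\label{eq:block}
\end{equation}

Now take $v(\sigma)=\mathbb E[\bar\psi(\hat x_t)|\sigma_0=\sigma]$. Then $|v|\le2$, and the spectral theorem gives $\mathcal E(v)\le1/t$. We must bound $\pi(\bar\psi(\hat x)v)$. By the proof of Theorem~\ref{thm:main}, replacing $\bar\psi(\hat x)$ by $\bar\psi(x)1_{F=0}$ changes this quantity by at most $4\epsilon$.

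Let $E_i$ average over $x_i$ given the other logical spins under $P_\theta$. Solve $\sum_i(1-E_i)G=\bar\psi$, and put $G_i=(1-E_i)G$. With norms taken in $L^2(P_\theta)$,
\begin{equation}
\sum_i\|G_i\|^2=P_\theta(G\bar\psi)\le t_L .
\label{eq:poisson}
\end{equation}
In the $i$th term of $\sum_i\pi(G_i(x)1_{F=0}\,v)$, write $v=(v-v_i)+v_i$. By Eq.~\eqref{eq:ratio}, the first part contributes at most $e^{M\zeta}\|G_i\|\,\pi((v-v_i)^2)^{1/2}$.

For the second part, condition on $\Xi$, on the $x_j$ with $j\ne i$, and on the interiors of all circuits outside $B_i$. These data determine $v_i$ and $F$. Only the problem terms involving ribbon $i$ depend on $x_i$, and Eq.~\eqref{eq:edge} applies to each of them. On $F=0$, the conditional law of $x_i$ is therefore within a factor $e^{\pm2M\zeta}$ of its conditional law under $P_\theta$. Since $E_iG_i=0$, the second part contributes at most
\[
2e^{2M\zeta}(e^{2M\zeta}-1)\|G_i\|=O(\epsilon)\|G_i\| .
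\]

Summing over $i$, and using the Cauchy--Schwarz inequality with Eqs.~\eqref{eq:block} and~\eqref{eq:poisson}, gives the bound
\[
c\sqrt{t_Le^{c\ell}/t}+c\,\epsilon\sqrt{Nt_L}+4\epsilon .
\]
The test function $x_1$ shows that $t_L\ge1$, so the last term can be absorbed into the second. This completes the proof.

\end{document}
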